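\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact envelopes for the local time in Brownian environment]{Exact envelopes and limit shapes for the local time of a diffusion in Brownian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L^*(t)$ be the maximum local time of the diffusion in Brownian environment. Shi and Diel showed that its extreme values are of order $t\log\log\log t$ and $t/\log\log\log t$. We prove that the exact constants are $1/8$ and $j_0^2/8$, where $j_0$ is the first zero of the Bessel function $J_0$, and we give an integral test for each envelope. We also prove two functional laws of Strassen type, which identify the shape of the local time at the extreme times, and a joint Gumbel limit for the two running extremes of $L^*(t)/t$. All these results come from an almost sure approximation of the whole local time, valid at all large times, by two consecutive terms of an i.i.d.\ sequence of Bessel valleys.
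\end{abstract}
\maketitle

\section{Introduction}

Let $(W(x),\,x\in\R)$ be a two-sided standard Brownian motion with $W(0)=0$. The \emph{diffusion in the environment $W$} is the process $X$, started at $0$, whose generator given $W$ is
\[
\frac12e^{W(x)}\frac{d}{dx}\Big(e^{-W(x)}\frac{d}{dx}\Big).
\]
It goes back to Schumacher \cite{Schumacher} and Brox \cite{Brox} and is the continuous counterpart of Sinai's walk \cite{Sinai}. It is recurrent, and at time $t$ it is typically found near the bottom of a valley of $W$ of depth at least $\log t$.

We denote by $L(t,x)$ the jointly continuous density of the occupation measure of $X$ up to time $t$, and we study
\[
L^*(t):=\max_{x\in\R}L(t,x).
\]
Call \emph{Bessel valley} a process $(R(x),\,x\in\R)$ whose two halves are independent $3$-dimensional Bessel processes started at $0$. Andreoletti and Diel \cite{AndDie} proved that $L^*(t)/t$ converges in law to $1/\int_\R e^{-R}$. The almost sure behavior is different. Write $\log_i$ for the $i$-th iterate of the logarithm and $j_0$ for the first positive zero of $J_0$. Then, almost surely,
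\begin{equation}\label{diel}
\frac1{32}\le\limsup_{t\to\infty}\frac{L^*(t)}{t\log_3t}\le\frac{e^2}2,\qquad
\frac{j_0^2}{64}\le\liminf_{t\to\infty}\frac{L^*(t)\log_3t}{t}\le\frac{e^2\pi^2}4 .
\end{equation}
The first inequality is due to Shi \cite{Shi} and the other three to Diel \cite{Diel}. For Sinai's walk, Dembo, Gantert, Peres and Shi \cite{DGPS} had found the same order for the $\liminf$, while the $\limsup$ is of order $t$ \cite{Shi}. For the transient diffusion of zero speed in a drifted Brownian potential, V\'echambre \cite{Vec} proved that $\limsup L^*(t)/(t\log_2t)=1/8$. For the recurrent diffusion, \eqref{diel} is, to our knowledge, the best published result.

Our first theorem closes both gaps in \eqref{diel} and characterizes the two envelopes. Here ``i.o.'' means ``for arbitrarily large $t$''.

\begin{theorem}\label{thtest}
Almost surely,
\[
\limsup_{t\to\infty}\frac{L^*(t)}{t\log_3t}=\frac18\qquad\text{and}\qquad
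\liminf_{t\to\infty}\frac{L^*(t)\log_3t}{t}=\frac{j_0^2}8 .
\]
More precisely, let $f$ be positive and nondecreasing.
\begin{enumerate}[(i)]
\item $P\big(L^*(t)>tf(t)\text{ i.o.}\big)$ is $0$ or $1$ according as
\[
\int^\infty\sqrt{f(t)}\;e^{-8f(t)}\frac{\mathrm dt}{t\log t}
\]
converges or diverges.
\item $P\big(L^*(t)<t/f(t)\text{ i.o.}\big)$ is $0$ or $1$ according as
\[
\int^\infty f(t)^3e^{-j_0^2f(t)/8}\frac{\mathrm dt}{t\log t}
\]
converges or diverges.
\end{enumerate}
\end{theorem}

We next describe what the local time looks like when $L^*$ is unusually large or small. Let $x_t$ be any point where $L(t,\cdot)$ is maximal. To see the peaks, we zoom in around $x_t$ and consider the probability density
\[
p_t(x):=\frac1{t\log_3t}\,L\Big(t,\,x_t+\frac x{\log_3t}\Big),\qquad x\in\R .
\]
To see the flat profiles, we record how time is shared among the levels of the local time. This is done by the measure $\pi_t$ on $[0,1]$ defined by
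\[
\int f\ud\pi_t:=\frac1{L^*(t)\log_3t}\int_0^tf\Big(\frac{L(t,X(s))}{L^*(t)}\Big)\ud s .
\]
The two ratios of Theorem \ref{thtest} are $p_t(0)$ and $1/\pi_t([0,1])$. Let $\mathcal P$ consist of the zero function and of the locally absolutely continuous $p:\R\to(0,\infty)$ such that
\[
p(0)=\max p,\qquad\int_\R p\le1,\qquad\int_\R(p'/p)^2\le2 .
\]
Let $\mathcal Q$ consist of the measures $g(z)^2\mathrm dz$ on $[0,1]$, where $g$ is locally absolutely continuous on $(0,1]$ and
\[
g(1)=0,\qquad\int_0^1zg'(z)^2\ud z\le2 .
\]

\begin{theorem}\label{thshape}
The following statements hold almost surely.
\begin{enumerate}[(i)]
\item As $t\to\infty$, $(p_t)$ is relatively compact for locally uniform convergence, and its set of limit points is $\mathcal P$. Along any sequence of times realizing the $\limsup$ in Theorem \ref{thtest},
\[
p_t(x)\longrightarrow\frac2{(4+|x|)^2}\quad\text{locally uniformly and in }L^1(\R).
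\]
\item As $t\to\infty$, $(\pi_t)$ is relatively compact for weak convergence, and its set of limit points is $\mathcal Q$. Along any sequence of times realizing the $\liminf$ in Theorem \ref{thtest}, for all $z\in[0,1]$,
\[
\frac1t\int_0^t\mathbf 1_{\{L(t,X(s))\le zL^*(t)\}}\ud s\longrightarrow\frac1{J_1(j_0)^2}\int_0^zJ_0(j_0\sqrt y)^2\ud y .
\]
\end{enumerate}
\end{theorem}

A law of Strassen type for the position of the diffusion, rather than its local time, was proved by Cheliotis and Vir\'ag \cite{CheVir}. We also obtain the fluctuations of the records of $L^*(t)/t$.

\begin{theorem}\label{thgumbel}
Under the annealed law $P$, as $t\to\infty$, the two variables
\begin{gather*}
8\max_{1\le s\le t}\frac{L^*(s)}s-\log_3t-\frac12\log_4t-\log\frac{8\sqrt\pi}3,\\
\frac{j_0^2}8\max_{1\le s\le t}\frac s{L^*(s)}-\log_3t-3\log_4t-\log\frac{32}{9\,j_0^4J_1(j_0)^4}
\end{gather*}
converge jointly in law to two independent variables with distribution function $\exp(-e^{-y})$.
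\end{theorem}

The three theorems are consequences of the following approximation.

\begin{theorem}\label{thapprox}
On an enlarged probability space, there are i.i.d.\ Bessel valleys $R_k$, points $b_k$ depending only on $W$, and random times $T_1<T_2<\cdots$ with the following properties. Put $\varphi_k(x):=e^{-R_k(x-b_k)}$. Almost surely, $\log_2T_k\sim3k/4$, and for all large $k$ there are continuous functions $u_k,v_k:[T_k,T_{k+1}]\to[0,1]$ and a time $T_k'\in(T_k,T_{k+1})$ such that:
\begin{enumerate}[(i)]
\item for all $t\in[T_k,T_{k+1}]$, both in $L^\infty(\R)$ and in $L^1(\R)$,
\[
\Big\|\frac{L(t,\cdot)}{L^*(t)}-u_k(t)\varphi_{k-1}-v_k(t)\varphi_k\Big\|\le e^{-k^2/2};
\]
\item on $[T_k,T_k']$, $u_k=1$ and $v_k$ goes from $0$ to $1$; on $[T_k',T_{k+1}]$, $v_k=1$ and $u_k$ goes from $1$ to a value at most $e^{-k^3}$;
\item $\|\min(\varphi_{k-1},\varphi_k)\|\le e^{-k^2}$ in both norms.
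\end{enumerate}
\end{theorem}

The constants can be read from this picture. Put $I_k:=\int_\R e^{-R_k}$. While the diffusion settles in its $k$-th valley, $t/L^*(t)$ rises from $I_{k-1}$ to $I_{k-1}+I_k$ and then falls to $I_k$. Large values of $L^*(t)/t$ are thus produced by one steep valley. Small values are produced by two flat valleys, at the moment when their local times are equal. About $\frac43\log_2t$ valleys are visited before time $t$, and the tails of $1/I_k$ and $I_{k-1}+I_k$ decay at the exponential rates $8$ and $j_0^2/8$.

Several ideas come from earlier work. Localization in two valleys, and the role of their effective widths, were found for the walk in \cite{DGPS}. Cheliotis \cite{Che} showed that the favorite point of $X$ follows the successive valley bottoms, and the rate $4/3$ at which these change was computed by Le Doussal, Monthus and Fisher \cite{LMF}; we include a proof. We combine the Ray--Knight theorems with Tanaka's decomposition as in \cite{AndDie,Diel}. The link between the $\limsup$ and the left tail of an exponential functional appears in \cite{Diel,Vec}. The new point is that one exploration of both sides of the environment yields exactly independent valleys, together with an error that is negligible at all times, including the changes of valley.

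Section \ref{sectools} collects the tools. In Section \ref{secenv} we construct the valleys and estimate the environment. Section \ref{secphase} studies the local time between the visits to two successive bottoms, and Section \ref{secall} deduces Theorem \ref{thapprox}. The other three theorems are proved in Section \ref{secproofs}.

\section{Classical theorems and technical estimates}\label{sectools}

Throughout, $[x,y]$ is the closed interval with endpoints $x$ and $y$, in either order, and $K$ is a constant that may change from line to line. We write $P^W_b$ for the law of the diffusion started at $b$ in the fixed environment $W$, and $\tau(x)$ for its hitting time of $x$.

Let $S(x):=\int_0^xe^{W}$. Under $P_b^W$, $S(X)$ is a Brownian motion $B$ run with a clock $\Theta(t)$, and
\begin{equation}\label{rep}
L(t,x)=e^{-W(x)}L_B(\Theta(t),S(x)),
\end{equation}
where $L_B$ is the local time of $B$; see \cite{Brox} or \cite[Section 2]{Diel}. We recall the two Ray--Knight theorems \cite[Chapter XI]{RY}.

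\begin{theorem}[Ray--Knight]\label{RK}
Let $B$ start at $0$. At the hitting time of $a>0$, the local time at $a-y$, $y\in[0,a]$, is a squared Bessel process of dimension $2$ started at $0$. At the time when the local time at $0$ reaches $r$, the local times at $y$ and at $-y$, $y\ge0$, are two squared Bessel processes of dimension $0$ started at $r$.
\end{theorem}

The estimates we need are expressed in terms of
\[
\rho(x,y):=e^{-W(x)}|S(y)-S(x)|=\int_{[x,y]}e^{W(z)-W(x)}\ud z .
\]

\begin{lemma}\label{lemq}
Let $a\ne b$ and $r,M,\eps,\varrho>0$. Under $P_b^W$ the following hold.
\begin{enumerate}[(i)]
\item If $b\in[a,a']$, then $\tau(a)<\tau(a')$ has probability at most $\rho(b,a')/\rho(b,a)$.
\item $L(\tau(a),b)$ is exponential with mean $2\rho(b,a)$.
\item Let $\sigma(r):=\inf\{t:L(t,b)\ge r\}$ and $Z(x):=e^{W(x)-W(b)}L(\sigma(r),x)$. Outside an event of probability at most $2/M+8\varrho/(\eps^2r)$,
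\[
\sup_\R Z\le Mr,\qquad\text{and}\qquad|Z(x)-r|\le\eps r\ \text{ whenever }\rho(b,x)\le\varrho .
\]
\item Let $n\ge0$ be an integer with $\rho(a,b)\le2^n$. Outside an event of probability at most $4(n+1)/M$,
\[
L(\tau(a),x)\le M\max\big\{\rho(x,a),\,e^{W(a)-W(x)}\big\}\quad\text{for all }x\in[b,a].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) holds because $S$ is a scale function.

By \eqref{rep} and Theorem \ref{RK}, $L(\tau(a),x)=e^{-W(x)}Q(|S(a)-S(x)|)$ on $[b,a]$, with $Q$ a squared Bessel process of dimension $2$ started at $0$. As $Q(s)$ is exponential with mean $2s$, this gives (ii).

Put $s_0:=e^{W(a)}$. By Doob's inequality, $\sup_{[0,2^is_0]}Q$ exceeds $M2^{i-1}s_0$ with probability at most $4/M$. If this happens for no $i\in\{0,\dots,n\}$, then $Q(s)\le M\max(s,s_0)$ for all $s\le2^ns_0$. This gives (iv).

By \eqref{rep}, Theorem \ref{RK} and scaling, on each side of $b$ the process $Z$ is a squared Bessel process of dimension $0$ started at $r$, taken at time $\rho(b,x)$. This is a nonnegative martingale with variance $4r\varrho$ at time $\varrho$. Doob's inequalities give (iii).
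\end{proof}

The next result describes the bottom of a valley. See \cite{Tan1,Tan2}, or \cite[Section 2]{Diel} where the killing times are explicit, and \cite{NevPit} for the exponential law.

\begin{theorem}[Tanaka]\label{tanaka}
Let $h>0$. Let $\eta$ be the first $x\ge0$ with $W(x)-\min_{[0,x]}W=h$, and let $m$ be the point where $W$ is minimal on $[0,\eta]$. Then $-W(m)$ is exponential with mean $h$. The paths $(W(m-x)-W(m))_{0\le x\le m}$ and $(W(m+x)-W(m))_{0\le x\le\eta-m}$ are independent. Each has the law of a $3$-dimensional Bessel process started at $0$ and killed at a suitable finite random time.
\end{theorem}

We use three standard facts on the $3$-dimensional Bessel process \cite{Wil}, \cite[Chapters VI and XI]{RY}. Started at $z>y$, it hits $y$ with probability $y/z$. Conditioned not to hit $y$, it is $y$ plus a $3$-dimensional Bessel process started at $z-y$. Started at $0$, its total occupation density is a squared Bessel process of dimension $2$ started at $0$. Hence a Bessel valley satisfies
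\begin{equation}\label{occ}
\int_\R F(R(x))\ud x=\int_0^\infty F(y)|Y(y)|^2\ud y
\end{equation}
for all Borel $F\ge0$, where $Y$ is a $4$-dimensional Brownian motion.

Let $\zeta$ be the exit time from the unit disc of a planar Brownian motion started at $0$, and let $j_0<j_1<\cdots$ be the positive zeros of $J_0$. By \cite[Proposition 1.1]{LeGall} and \cite{CieTay},
\begin{equation}\label{legall}
\int_0^\infty e^{-R(x)}\ud x\overset{\mathcal L}=4\zeta,\qquad Ee^{-s\zeta}=\prod_{i\ge0}\Big(1+\frac{2s}{j_i^2}\Big)^{-1}.
\end{equation}
From now on, $\theta:=j_0^2/8$.

\begin{lemma}\label{lemtail}
We have $P(\zeta\le s)\ge e^{-1/(2s)}$ for all $s>0$. If $I$ and $I'$ are independent copies of $\int_\R e^{-R}$, then as $x\to\infty$,
\begin{gather*}
P(1/I>x)\sim4\sqrt{2\pi x}\,e^{-8x},\qquad P(I>x)=O(xe^{-\theta x}),\\
P(I+I'>x)\sim\frac8{3j_0^4J_1(j_0)^4}\,(\theta x)^3e^{-\theta x}.
\end{gather*}
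\end{lemma}

\begin{proof}
The planar motion is outside the disc at time $s$ with probability $e^{-1/(2s)}$, which gives the first claim. Started on the circle, it is outside the disc at time $u$ with a probability that tends to $1/2$ as $u\downarrow0$. The strong Markov property at $\zeta$ then gives $P(\zeta\le s)\sim2e^{-1/(2s)}$ as $s\downarrow0$.

The distribution function at $s$ of a sum of two independent positive variables is monotone in each of their distribution functions, and involves them only on $[0,s]$. So, for an independent copy $\zeta'$, Laplace's method at $u=s/2$ gives
\[
P(\zeta+\zeta'\le s)\sim\int_0^s2e^{-\frac1{2(s-u)}}\,u^{-2}e^{-\frac1{2u}}\ud u\sim\sqrt{8\pi/s}\;e^{-2/s}.
\]
Taking $s=1/(4x)$ gives the tail of $1/I$.

By \eqref{legall}, a sum of $m$ independent copies of $4\zeta$ has the law of $\Gamma_m/\theta+N$. Here $\Gamma_m$ is a gamma variable of shape $m$, and $N\ge0$ is independent of it and has a finite exponential moment of some order larger than $\theta$. Since $J_0(z)=\prod_i(1-z^2/j_i^2)$ and $J_0'=-J_1$,
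\[
Ee^{\theta N}=\prod_{i\ge1}\Big(1-\frac{j_0^2}{j_i^2}\Big)^{-m}=\Big(\frac2{j_0J_1(j_0)}\Big)^m .
\]
By conditioning on $N$ and dominated convergence, the tail of the sum is equivalent to $Ee^{\theta N}(\theta x)^{m-1}e^{-\theta x}/(m-1)!$. Take $m=2$ and $m=4$.
\end{proof}

Let $\mathcal E_d$ be the space of continuous $f:[0,\infty)\to\R^d$ with $f(0)=0$ and $f(y)=o(y)$ at infinity, normed by $\sup_y|f(y)|/(1+y)$. Let $\mathcal K_d$ be the compact set of absolutely continuous $f\in\mathcal E_d$ with $\frac12\int|f'|^2\le1$. The following lemma is classical, see \cite{CarKon}.

\begin{lemma}\label{lemgauss}
Let $Y_k$ be $d$-dimensional Brownian motions. Almost surely, the distance in $\mathcal E_d$ from $Y_k/\sqrt{\log k}$ to $\mathcal K_d$ tends to $0$. If the $Y_k$ are independent, then almost surely every point of $\mathcal K_d$ is a limit point.
\end{lemma}

\begin{proof}
We use Schilder's theorem in $\mathcal E_d$ \cite[Section 1.3]{DeuStr}. The distance exceeds a given $\delta>0$ with probability at most $k^{-1-c}$ for large $k$, where $c=c(\delta)>0$. A given neighborhood of a function $f$ with $\frac12\int|f'|^2<1$ has probability at least $1/k$ for large $k$. The two Borel--Cantelli lemmas give the result.
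\end{proof}

\section{Estimates on the environment}\label{secenv}

\subsection{The successive valleys}
Put $b_0:=0$ and $w_0:=-1$, and let $\alpha_0<0<\beta_0$ be the first points on each side of $0$ where $W=-1$. Suppose that $\alpha_k<b_k<\beta_k$ have been constructed, with
\[
W(\alpha_k)=W(\beta_k)=\min_{[\alpha_k,\beta_k]}W=w_k .
\]
Consider the point where $W$ is maximal on $[\alpha_k,b_k]$ and the point where it is maximal on $[b_k,\beta_k]$. Call them $c_k$ and $d_k$, labelled so that $W(c_k)<W(d_k)$. Put
\[
V_k:=W-w_k,\qquad h_k:=V_k(c_k),\qquad H_k:=V_k(d_k),\qquad C_k:=[c_k,d_k].
\]
Thus $C_k$ is the $k$-th valley, and $h_k<H_k$ are the heights of its two barriers. We look for the next valley behind the lower barrier. If $c_k>b_k$, define
\begin{align*}
\eta_{k+1}&:=\inf\{x>\beta_k:\ W(x)-\min\nolimits_{[\beta_k,x]}W=h_k\},\\
b_{k+1}&:=\text{the point where $W$ is minimal on }[\beta_k,\eta_{k+1}],\qquad w_{k+1}:=W(b_{k+1}),\\
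\beta_{k+1}&:=\inf\{x>\eta_{k+1}:\ W(x)=w_{k+1}\},\\
\alpha_{k+1}&:=\sup\{x<\alpha_k:\ W(x)=w_{k+1}\}.
\end{align*}
If $c_k<b_k$, take the mirror image of this construction. In proofs we only write the first case. Note that $W(c_k)$ is the maximum of $W$ on $[b_k,b_{k+1}]$, and that $w_{k+1}$ is its minimum there.

We now construct the Bessel valleys $R_k$. Let $\F_k$ be generated by the restriction of $W$ to $[\alpha_k,\beta_k]$ and by $R_1,\dots,R_k$. By induction and the strong Markov property, $V_k(\beta_k+\cdot)$ and $V_k(\alpha_k-\cdot)$ are independent Brownian motions, independent of $\F_k$.

Given $\F_k$, Theorem \ref{tanaka} applies with $h=h_k$. We extend each of the two killed paths to a complete Bessel process by sampling from its conditional law, with new auxiliary randomness independent of $(W,X)$. This gives a process $R_{k+1}$ with
\begin{equation}\label{couple}
R_{k+1}(x-b_{k+1})=V_{k+1}(x)\qquad\text{for }x\in[\beta_k,\eta_{k+1}].
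\end{equation}
Conditionally on $\F_k$, it is a Bessel valley. \emph{The $R_k$, $k\ge1$, are therefore i.i.d.} We put $\varphi_k:=e^{-R_k(\cdot-b_k)}$ and $I_k:=\int_\R\varphi_k$.

The maximum of a Brownian motion started at $a>0$ and stopped at $0$ is distributed as $a/U$, with $U$ uniform on $(0,1)$. We apply this to $V_{k+1}$ to the right of $\eta_{k+1}$ and to the left of $\alpha_k$, and obtain
\begin{equation}\label{chain}
\begin{gathered}
w_k-w_{k+1}=h_k\mathbf e,\qquad\{h_{k+1},H_{k+1}\}=\{h_k/U,\ h_k\kappa\},\\
\text{where}\quad\kappa:=\max\big(H_k/h_k+\mathbf e,\ \mathbf e/U'\big).
\end{gathered}
\end{equation}
Here $\mathbf e$ is exponential with mean $1$, $U$ and $U'$ are uniform, and these three variables are independent of each other and of $\F_k$. They are $\F_{k+1}$-measurable.

\begin{lemma}\label{lemrate}
Almost surely, $\log h_k\sim3k/4$.
\end{lemma}

\begin{proof}
By \eqref{chain}, $\xi_k:=H_k/h_k$ is a Markov chain on $(1,\infty)$, and
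\[
\xi_{k+1}=\max\Big(\kappa U,\frac1{\kappa U}\Big),\qquad\frac{h_{k+1}}{h_k}=\min\Big(\frac1U,\kappa\Big).
\]
We check that the law $\mu$ defined by $\mu((s,\infty))=(3-e^{1-s})/(2s)$, $s\ge1$, is invariant. It has the positive density $(3-(s+1)e^{1-s})/(2s^2)$. For $x\ge r$,
\[
P(\kappa>x\mid\xi_k=r)=1-\int_0^{x-r}e^{-y}\Big(1-\frac yx\Big)\ud y=\frac{1+(r-1)e^{r-x}}x ,
\]
and this probability is $1$ for $x<r$. Moreover
\[
\int_1^x(r-1)e^r\mu(\mathrm dr)=\frac{3e^x}{2x}-\frac e2\Big(x+1+\frac1x\Big).
\]
So, if $\xi_k$ has law $\mu$, then for $x,s\ge1$,
\begin{gather*}
P(\kappa>x)=\frac5{2x}-e^{1-x}\Big(\frac12+\frac1x\Big),\\
\Phi(s):=\int_s^\infty P(\kappa>x)\frac{\mathrm dx}{x^2}=\frac{5-2e^{1-s}}{4s^2}.
\end{gather*}
We have $P(\kappa U>s)=s\Phi(s)$ and $P(\kappa U<1/s)=E[1/\kappa]/s=(1-\Phi(1))/s$. Their sum is $(3-e^{1-s})/(2s)$, so $\mu$ is invariant. Under $\mu$,
\[
E\log\frac{h_{k+1}}{h_k}=\int_1^\infty P(1/U>x)P(\kappa>x)\frac{\mathrm dx}x=\Phi(1)=\frac34 .
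\]
From every state, the transition law has a positive density on $(1,\infty)$. The stationary chain, together with its driving variables $(\mathbf e,U,U')$, is therefore ergodic. Birkhoff's theorem gives the result for almost every starting point. This suffices, since $\xi_0$ has a density.
\end{proof}

\subsection{Properties of the deep valleys}
Let $D_k$ be the connected component of $\{V_k<k^4\}$ that contains $b_k$.

\begin{proposition}\label{propenv}
Almost surely, the following hold for all large $k$.
\begin{enumerate}[(a)]
\item $e^{k/2}\le h_k\le e^k$, $|w_{k+1}|\le e^{2k}$ and $\beta_{k+1}-\alpha_{k+1}\le e^{6k}$. The oscillation of $W$ is at most $1$ on every subinterval of $[\alpha_{k+1},\beta_{k+1}]$ of length at most $e^{-k}$.
\item $w_{k-1}-w_k$, $h_k-h_{k-1}$ and $H_k-h_k$ are all larger than $k^4$.
\item $D_k\subset C_k\setminus[\alpha_{k-1},\beta_{k-1}]$, and $\varphi_k=e^{-V_k}$ on $D_k$. Outside $D_k$, $\varphi_k\le e^{-5k^2}$. Also $\int_{\R\setminus D_k}\varphi_k\le e^{-2k^2}$ and $1/k\le I_k\le k$.
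\item $V_k\ge5k^2$ on $C_k\setminus D_k$.
\item $W(y)-W(x)\le h_k-5k^2$ for all $x\in[c_k,b_{k+1}]$ and $y\in[x,b_{k+1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The bounds on $h_k$ come from Lemma \ref{lemrate}. The exponential variable used at step $k$ of \eqref{chain} is eventually at most $k$, which gives the bound on $w_{k+1}$. A Brownian motion stays above $-e^{2k}$ during a time $e^{5k}$ with probability at most $Ke^{-k/2}$. So eventually $|\alpha_{k+1}|$ and $\beta_{k+1}$ are at most $e^{5k}$. The bound on the oscillation fails on $[-e^{5k},e^{5k}]$ with probability at most $Ke^{6k}\exp(-e^k/K)$, which is summable.

\smallskip
From now on write $h:=h_{k-1}$ and assume that $c_{k-1}>b_{k-1}$. Events whose conditional probability given $\F_{k-1}$ is at most $Kk^4/h$ occur only finitely often. This follows from (a) and the Borel--Cantelli lemma, applied to their intersections with $\{h\ge e^{(k-1)/2}\}$.

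\smallskip
(b) Use \eqref{chain} at step $k-1$. Given $\F_{k-1}$, the variable $h/U\ge h$ has density at most $1/h$ and is independent of $\kappa$. So each of the events
\[
\{h\mathbf e\le k^4\},\qquad\{h/U\le h+k^4\},\qquad\{|h/U-h\kappa|\le k^4\}
\]
has conditional probability at most $2k^4/h$. Since $h\kappa\ge h+h\mathbf e$, (b) holds outside these events.

\smallskip
(c) By (a) and (b), $V_k>k^4$ at $\beta_{k-1}$, $\eta_k$, $c_k$ and $d_k$. This gives the inclusion, and \eqref{couple} gives $\varphi_k=e^{-V_k}$ on $D_k$. After reaching $k^4$, a Bessel process returns to $5k^2$ with the summable probability $5/k^2$. So eventually $\varphi_k\le e^{-5k^2}$ outside $D_k$. By \eqref{occ}, $\int e^{-R_k/2}$ has finite mean, so it is eventually at most $e^k$. Then $\int_{\R\setminus D_k}\varphi_k\le e^{-5k^2/2+k}$. The bounds on $I_k$ follow from Lemma \ref{lemtail}.

\smallskip
(d) Split $[\alpha_k,\beta_k]$ into the two \emph{outer pieces} $[\alpha_k,\alpha_{k-1}]$ and $[\eta_k,\beta_k]$, and the two intervals $[\alpha_{k-1},\beta_{k-1}]$ and $[\beta_{k-1},\eta_k]$. On $[\alpha_{k-1},\beta_{k-1}]$ we have $V_k>k^4$ by (b). On $[\beta_{k-1},\eta_k]\setminus D_k$ we have $V_k\ge5k^2$ by \eqref{couple} and (c).

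On each outer piece, read away from $b_k$, $V_k$ is a Brownian motion stopped at $0$. It visits $[0,5k^2]$ and afterwards reaches $[h/2,\infty)$ with conditional probability at most $10k^2/h$. So, for large $k$,
\begin{equation}\label{noreturn}
\text{on an outer piece, $V_k<h/2$ after the first visit to $[0,5k^2]$.}
\end{equation}
As $V_k\ge h$ at both endpoints of $C_k$, such a visit cannot take place in $C_k$. This proves (d).

\smallskip
(e) Let $e_k$ be the endpoint of $[\alpha_k,\beta_k]$ on the same side of $b_k$ as $c_k$. The interval $[c_k,e_k]$ lies in $[\eta_k,\beta_k]$ or in $[\alpha_k,\beta_{k-1}]$, and $0\le V_k\le h_k$ on it. Suppose that $x$ and $y$ lie in $[c_k,e_k]$ and violate (e). Then $V_k(x)<5k^2$, so $x$ belongs to an outer piece. Also $V_k(y)>h_k-5k^2\ge h/2$, which contradicts \eqref{noreturn}.

Suppose next that $x,y\in[e_k,b_{k+1}]$ violate (e). Consider $W$, started from $e_k$ and reflected at its running minimum. It must reach $h_k-5k^2$ and then return to $0$ before reaching $h_k$. Given $\F_k$, this has probability $5k^2/h_k$, so it happens only finitely often.

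Finally, if $x\in[c_k,e_k]$ and $y\in[e_k,b_{k+1}]$, then $W(y)-W(x)\le W(y)-W(e_k)$, and the previous case applies.
\end{proof}

\section{The local time between two successive bottoms}\label{secphase}

In this section the environment and the $R_k$ are fixed and satisfy Proposition \ref{propenv}. The diffusion starts at $b_k$. We write $\tau:=\tau(b_{k+1})$ and $\lambda(t):=L(t,b_k)$.

\begin{proposition}\label{propphase}
For all large $k$, the following hold with $P^W_{b_k}$-probability at least $1-e^{-k}$.
\begin{enumerate}[(i)]
\item $X$ stays in $[\alpha_{k+1},\beta_{k+1}]$ up to time $\tau$.
\item $e^{h_k-k^2}\le\lambda(\tau)\le e^{h_k+k^2}$.
\item For all $t\le\tau$ and $x\in\R$,
\[
|L(t,x)-\lambda(t)\varphi_k(x)|\le3e^{-k^2}\lambda(t)+2e^{2k^4}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eps:=e^{-k^2}$ and $M:=e^{2k^2}$. We discard a bounded number of events, each of probability at most $e^{-k^2+Kk}$. Proposition \ref{propenv}(a) gives
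\begin{equation}\label{res}
\rho(b_k,c_k)\ge e^{h_k-k-1},\quad\rho(b_k,d_k)\ge e^{H_k-k-1},\quad\rho(b_k,b_{k+1})\le e^{h_k+6k}.
\end{equation}
For the lower bounds, integrate over an interval of length $e^{-k}$ adjacent to the top.

\smallskip\noindent\emph{The range and the local time at the bottom.}
By Lemma \ref{lemq}(i), \eqref{res} and $H_k-h_k>k^4$, we may assume that $\tau<\tau(d_k)$. Up to time $\tau$, the diffusion then stays in
\[
[d_k,b_{k+1}]=C_k\cup[c_k,b_{k+1}],
\]
which proves (i). By Lemma \ref{lemq}(ii) and \eqref{res}, we may also assume that
\begin{equation}\label{bottom}
e^{h_k-k^2}\le\lambda(\tau(c_k))\le\lambda(\tau)\le e^{h_k+k^2}.
\end{equation}
This proves (ii).

\smallskip\noindent\emph{Points outside the valley.}
By Proposition \ref{propenv}(a), $\rho(b_{k+1},b_k)\le\exp(6k+e^k+e^{2k})$. So Lemma \ref{lemq}(iv) applies with $a=b_{k+1}$ and $n=\lceil e^{3k}\rceil$. For $x\in[c_k,b_{k+1}]$ we have $W(b_{k+1})\le W(x)$, and Proposition \ref{propenv}(e) gives $\rho(x,b_{k+1})\le e^{h_k-5k^2+6k}$. We may therefore assume that
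\[
L(\tau,x)\le Me^{h_k-5k^2+6k}\le\eps\,e^{h_k-k^2}\qquad\text{for all }x\in[c_k,b_{k+1}].
\]
Let $x\notin C_k$ and $t\le\tau$. If $L(t,x)>0$, then $x\in[c_k,b_{k+1}]$ and $t\ge\tau(c_k)$. Hence $L(t,x)\le\eps\lambda(t)$ by \eqref{bottom}. Since also $\varphi_k(x)\le\eps$, (iii) holds for $x\notin C_k$.

\smallskip\noindent\emph{Points of the valley.}
Put $r_i:=e^{2k^4}(1+\eps)^i$, and let $N$ be the first index with $r_N>e^{h_k+k^2}$. Then $N\le e^{k^2+2k}$. For $x\in D_k$ we have $\rho(b_k,x)\le\varrho:=e^{k^4+6k}$. We apply Lemma \ref{lemq}(iii) with $r=r_i$ for each $i\le N$. The total exceptional probability is at most
\[
(N+1)\Big(\frac2M+\frac{8\varrho}{\eps^2r_0}\Big)\le Ke^{-k^2+2k}.
\]
By Proposition \ref{propenv}(c) and (d), we may thus assume that for all $i\le N$,
\begin{align*}
|L(\sigma(r_i),x)-r_i\varphi_k(x)|&\le\eps r_i\varphi_k(x)&&\text{for }x\in D_k,\\
L(\sigma(r_i),x)&\le Me^{-5k^2}r_i=\eps^3r_i&&\text{for }x\in C_k\setminus D_k .
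\end{align*}

Let $t\le\tau$. If $\lambda(t)<r_0$, then $t\le\sigma(r_0)$. Both $L(t,x)$ and $\lambda(t)\varphi_k(x)$ then lie in $[0,2r_0]$ for $x\in C_k$, and (iii) holds.

Otherwise $r_i\le\lambda(t)<r_{i+1}$ for some $i<N$, so that $\sigma(r_i)\le t\le\sigma(r_{i+1})$. Since $L$ is nondecreasing in time,
\[
\frac{1-\eps}{1+\eps}\,\lambda(t)\varphi_k\le L(t,\cdot)\le(1+\eps)^2\lambda(t)\varphi_k\qquad\text{on }D_k .
\]
On $C_k\setminus D_k$, both $L(t,\cdot)$ and $\lambda(t)\varphi_k$ lie in $[0,\eps\lambda(t)]$. Again (iii) holds.
\end{proof}

\section{The local time at all large times}\label{secall}

We now prove Theorem \ref{thapprox}. The diffusion starts at $0$. Put
\[
T_0:=0,\qquad T_{k+1}:=\inf\{t>T_k:\ X(t)=b_{k+1}\}.
\]
These times are finite by recurrence. We call $[T_k,T_{k+1}]$ the $k$-th \emph{phase}. For $t$ in this phase, put
\[
\lambda_k(t):=L(t,b_k)-L(T_k,b_k),\qquad\Lambda_k:=\lambda_k(T_{k+1}).
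\]
By the strong Markov property and the Borel--Cantelli lemma, there is almost surely a $k_0$ such that, for all $k\ge k_0$, Proposition \ref{propenv} holds and the path of $X$ during phase $k$ satisfies Proposition \ref{propphase}. Below, $k$ is large compared with $k_0$.

\smallskip\noindent\emph{The old phases are negligible.}
For $k_0$ large enough, each phase $j\ge k_0$ adds at most $2e^{h_j+j^2}$ to the local time at any point. Since $h_j-h_{j-1}>j^4$ and $|\log\Lambda_j-h_j|\le j^2$, we get
\begin{equation}\label{old}
L^*(T_{k-1})\le3ke^{h_{k-2}+k^2}\le e^{-k^3}\Lambda_{k-1},\qquad\Lambda_{k-1}\le e^{-k^3}\Lambda_k .
\end{equation}
Also $e^{2k^4}\le e^{-k^3}\Lambda_{k-1}$, because $h_{k-1}\ge e^{(k-1)/2}$.

\smallskip\noindent\emph{The weights.}
For $t$ in phase $k$, define
\[
m(t):=\max(\Lambda_{k-1},\lambda_k(t)),\qquad u_k(t):=\frac{\Lambda_{k-1}}{m(t)},\qquad v_k(t):=\frac{\lambda_k(t)}{m(t)} .
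\]
Let $T_k'$ be the first time at which $\lambda_k=\Lambda_{k-1}$. Item (ii) of the theorem follows from \eqref{old}. By Proposition \ref{propenv}(c), $D_{k-1}$ and $D_k$ are disjoint. So $\min(\varphi_{k-1},\varphi_k)$ is at most $\varphi_k$ on $D_{k-1}$ and at most $\varphi_{k-1}$ outside $D_{k-1}$, and the bounds of the same item give (iii).

\smallskip\noindent\emph{The approximation.}
Put $\Psi_t:=u_k(t)\varphi_{k-1}+v_k(t)\varphi_k$. We add the estimates of Proposition \ref{propphase}(iii) for the phases $k-1$ and $k$, and use \eqref{old}:
\begin{equation}\label{sup}
\|L(t,\cdot)/m(t)-\Psi_t\|_\infty\le e^{-k^2+3k}.
\end{equation}
The intervals $[\alpha_{k+1},\beta_{k+1}]$ increase to $\R$, since $w_k\to-\infty$. So, by Proposition \ref{propphase}(i), $L(t,\cdot)$ vanishes outside $[\alpha_{k+1},\beta_{k+1}]$. This interval has length at most $e^{6k}$, and the integral of $\Psi_t$ over its complement is at most $2e^{-2(k-1)^2}$. Therefore
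\begin{equation}\label{lone}
\|L(t,\cdot)/m(t)-\Psi_t\|_1\le e^{-k^2+10k}.
\end{equation}
As $\max(u_k,v_k)=1$ and $\max\varphi_j=1$, item (iii) gives $1\le\sup\Psi_t\le1+e^{-k^2}$. Hence $|L^*(t)/m(t)-1|\le2e^{-k^2+3k}$ by \eqref{sup}. Since $\|\Psi_t\|_\infty\le2$ and $\|\Psi_t\|_1\le2k$, replacing $m(t)$ by $L^*(t)$ in \eqref{sup} and \eqref{lone} gives item (i).

\smallskip\noindent\emph{The times.}
Since $\int L(t,x)\ud x=t$, \eqref{lone} at $t=T_k$ gives
\[
T_k=\Lambda_{k-1}\big(I_{k-1}+O(e^{-k^2+10k})\big).
\]
With $1/k\le I_{k-1}\le k$, this yields $\log T_k=h_{k-1}+O(k^2)$. Lemma \ref{lemrate} then gives $\log_2T_k\sim3k/4$. \qed

\section{Proofs of Theorems \ref{thtest}, \ref{thshape} and \ref{thgumbel}}\label{secproofs}

In this section, $k=k(t)$ is the index of the phase containing $t$. We write $\ell:=\log_3t$, $\delta_k:=e^{-k^2/2}$, $u:=u_k(t)$ and $v:=v_k(t)$. Almost surely,
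\begin{equation}\label{kt}
k(t)\sim\tfrac43\log_2t,\qquad\ell\sim\log k .
\end{equation}
Integrating the approximation of Theorem \ref{thapprox} gives
\begin{equation}\label{key}
\Big|\frac t{L^*(t)}-uI_{k-1}-vI_k\Big|\le\delta_k .
\end{equation}
Let $M_k^+$ and $M_k^-$ be the maxima over phase $k$ of $L^*(t)/t$ and of $t/L^*(t)$. Recall that $1/k\le I_k\le k$ for large $k$. Then \eqref{key} and Theorem \ref{thapprox}(ii) give, almost surely,
\begin{equation}\label{extremes}
M_k^+=\max\Big(\frac1{I_{k-1}},\frac1{I_k}\Big)+o(1),\qquad M_k^-=I_{k-1}+I_k+o(1).
\end{equation}

\subsection{Proof of Theorem \ref{thtest}}
Let $G_1(x):=P(1/I_1>x)$ and $G_2(x):=P(I_1+I_2>x)$. These functions are positive and nonincreasing. For $a>0$ and $c\in\R$, monotonicity shows that
\[
\sum_kG_i\big(f(\exp e^{ak})+c\big)\qquad\text{and}\qquad\int^\infty G_i(f(t)+c)\frac{\mathrm dt}{t\log t}
\]
converge or diverge together. If $f\to\infty$, Lemma \ref{lemtail} shows that they converge exactly when the $i$-th integral of the theorem does. If $f$ is bounded, all of them diverge.

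For large $k$, phase $k$ lies between $t_k^-:=\exp e^{k/2}$ and $t_k^+:=\exp e^k$. Suppose that the first integral converges. By the Borel--Cantelli lemma, $1/I_{k-1}$ and $1/I_k$ are eventually at most $f(t_k^-)-1$. By \eqref{extremes}, $M_k^+\le f(t_k^-)$ for large $k$. So $L^*(t)\le tf(t)$ for large $t$.

Suppose that it diverges. By independence, $1/I_k>f(t_k^+)+1$ for infinitely many $k$. For large such $k$ we have $M_k^+>f(t_k^+)$, so $L^*(t)>tf(t)$ at some time of phase $k$. This proves (i).

The proof of (ii) is the same, with $I_{k-1}+I_k$ and $M_k^-$. In the divergent case we keep only even $k$. The variables $I_{k-1}+I_k$ are then independent, and the series still diverges because its terms are monotone.

Taking $f=a\log_3$ with $a>0$ in (i) and (ii) gives the two constants. \qed

\subsection{The peaks: proof of Theorem \ref{thshape}(i)}
Put $\widetilde R_k(x):=R_k(x/\log k)$. By scaling, $\widetilde R_k$ is distributed as the norm of a two-sided $3$-dimensional Brownian motion divided by $\sqrt{\log k}$. We apply Lemma \ref{lemgauss} with $d=6$. Almost surely, $(\widetilde R_k)$ is relatively compact for locally uniform convergence, and its limit points $\psi$ satisfy
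\begin{equation}\label{ball}
\psi\ge0,\qquad\psi(0)=0,\qquad\mathcal I(\psi):=\frac12\int_\R\psi'^2\le1 .
\end{equation}

\smallskip\noindent\emph{Step 1: every limit point is in $\mathcal P$.}
Apply Theorem \ref{thapprox}(i) and (iii) at $x_t$. One of the two terms $u\varphi_{k-1}(x_t)$ and $v\varphi_k(x_t)$ is at least $1-2\delta_k$. Let $j\in\{k-1,k\}$ be its index. The corresponding weight tends to $1$, and $R_j(x_t-b_j)\le e^{-j}$. On the other hand,
\[
P\Big(\inf_{|x|\ge1/j}R_j(x)\le e^{-j}\Big)\le2e^{-j}E\big[1/R_j(1/j)\big]\le K\sqrt j\,e^{-j},
\]
which is summable. So $|x_t-b_j|\le1/j$ for large $t$.

Fix $A>0$. By \eqref{kt} and the equicontinuity of $(\widetilde R_j)$,
\[
\varphi_j(x_t+x/\ell)=e^{-\widetilde R_j(x)}+o(1)\qquad\text{uniformly for }|x|\le A .
\]
This quantity stays bounded away from $0$. By Theorem \ref{thapprox}(iii), the other one of $\varphi_{k-1},\varphi_k$ is thus at most $e^{-k^2}$ at these points. Since $p_t(0)$ is bounded by Theorem \ref{thtest}, we obtain
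\begin{equation}\label{peak}
p_t(x)=p_t(0)\,e^{-\widetilde R_j(x)}+o(1)\qquad\text{locally uniformly in }x.
\end{equation}
So $(p_t)$ is relatively compact, and each limit point has the form $ce^{-\psi}$ with $c\ge0$ and $\psi$ as in \eqref{ball}. Its integral is at most $1$ by Fatou's lemma. It therefore belongs to $\mathcal P$.

\smallskip\noindent\emph{Step 2: steep valleys of prescribed shape.}
Let $\psi$ satisfy \eqref{ball}, with $\mathcal I(\psi)<1$ and $\int e^{-\psi}<\infty$. Let $A>0$ and $\delta\in(0,1)$. We claim that, almost surely, for infinitely many $k$,
\begin{equation}\label{steep}
\sup_{[-A,A]}|\widetilde R_k-\psi|<\delta,\qquad I_k\log k\le e^\delta\!\int_\R e^{-\psi}+2\delta,\qquad I_{k-1}\ge1 .
\end{equation}
The function $\psi$ is uniformly continuous and $e^{-\psi}$ is integrable, so $\psi\to\infty$ at $\pm\infty$. We may thus enlarge $A$ until $y:=\min(\psi(A),\psi(-A))$ satisfies
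\[
y\ge3\qquad\text{and}\qquad\mathcal I(\psi)+4e^{2-y}/\delta<1 .
\]
By Schilder's theorem, the first event in \eqref{steep} has probability at least $k^{-\mathcal I(\psi)-o(1)}$. On this event, $z:=R_k(A/\log k)$ lies between $y-1$ and $\psi(A)+1$.

With conditional probability $1/z$, the process $R_k$ stays above $z-1$ after $A/\log k$. It is then $z-1$ plus a Bessel process started at $1$. By \eqref{legall} and the strong Markov property at the hitting time of $1$, the integral of $e^{-R_k}$ over $[A/\log k,\infty)$ is then stochastically smaller than $4e^{2-y}\zeta$. By Lemma \ref{lemtail}, it is at most $\delta/\log k$ with probability at least $k^{-2e^{2-y}/\delta}$.

The same holds, independently, on the left. These two bounds and the first event in \eqref{steep} imply the second one. The third event is independent of the others and has a fixed positive probability. So \eqref{steep} has probability at least $1/k$ for large $k$. For even $k$ these events are independent, and the claim follows.

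\smallskip\noindent\emph{Step 3: every point of $\mathcal P$ is a limit point.}
Let $p=ce^{-\psi}\in\mathcal P$, with $c=p(0)>0$, $\int p<1$ and $\mathcal I(\psi)<1$. Take $A>0$, and $\delta$ so small that $e^\delta\int e^{-\psi}+2\delta<1/c$. Let $k$ be large and satisfy \eqref{steep}.

By \eqref{key}, the continuous function $1/p_t(0)=\ell t/L^*(t)$ is larger than $1/c$ at $T_k'$, because $I_{k-1}\ge1$. It is smaller than $1/c$ at $T_{k+1}$. So $p_t(0)=c$ for some $t\in[T_k',T_{k+1}]$. At this time,
\[
u\le uI_{k-1}\le\frac1{c\ell}+\delta_k=o(1).
\]
The index $j$ in \eqref{peak} is therefore $k$, and $\sup_{[-A,A]}|p_t-p|\le c\delta+o(1)$. Letting $A\to\infty$ and $\delta\to0$ along sequences shows that $p$ is almost surely a limit point.

Such functions $p$ are dense in $\mathcal P$. Indeed, if $q\in\mathcal P\setminus\{0\}$ and $0<s<1$, then $s^2q(s\,\cdot)$ is one of them. It tends to $q$ as $s\to1$ and to $0$ as $s\to0$. We conclude by using a countable dense family, since the set of limit points is closed.

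\smallskip\noindent\emph{Step 4: the extremal profile.}
For $p\in\mathcal P\setminus\{0\}$, the Cauchy--Schwarz inequality gives
\[
2\sqrt{p(0)}\le\int_\R|(\sqrt p)'|=\frac12\int_\R\Big|\frac{p'}p\Big|\sqrt p\le\frac{\sqrt2}2 ,
\]
that is, $p(0)\le1/8$. Equality forces $p$ to be monotone on each half-line, with $\int p=1$ and $|p'/p|=\sqrt{2p}$. Then $p^{-1/2}=\sqrt8+|x|/\sqrt2$, so $p=2(4+|x|)^{-2}$.

This function is thus the only possible limit point along times where $p_t(0)\to1/8$. As its integral is $1$, Scheff\'e's lemma gives the convergence in $L^1$. \qed

\subsection{The flat profiles: proof of Theorem \ref{thshape}(ii)}
Let $f$ be a Lipschitz function on $[0,1]$, extended by $f(1)$ beyond $1$, and put $F(z):=zf(z)$. Then $F$ is Lipschitz on $[0,\infty)$ and $F(0)=0$. Hence $|F(a+b)-F(a)-F(b)|\le K\min(a,b)$ for $a,b\ge0$. The occupation formula and Theorem \ref{thapprox}(i) and (iii) give
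\[
\ell\int f\ud\pi_t=\int_\R F\Big(\frac{L(t,x)}{L^*(t)}\Big)\ud x=\int_\R F(u\varphi_{k-1})+\int_\R F(v\varphi_k)+o(1).
\]
After a further enlargement of the space, let $Y_k$ be independent $4$-dimensional Brownian motions associated with the $R_k$ by \eqref{occ}. Then
\begin{equation}\label{flat}
\int f\ud\pi_t=\int_0^\infty\frac{F(ue^{-y})|Y_{k-1}(y)|^2+F(ve^{-y})|Y_k(y)|^2}\ell\ud y+o(1).
\end{equation}

Take any sequence of times tending to infinity. By Lemma \ref{lemgauss} with $d=8$ and \eqref{kt}, it has a subsequence along which
\[
\frac{(Y_{k-1},Y_k)}{\sqrt\ell}\to(\chi_1,\chi_2)\in\mathcal K_8,\qquad(u,v)\to(e^{-a_1},e^{-a_2}),
\]
with $a_1,a_2\in[0,\infty]$. Put
\[
\psi(y):=\Big(\big|\chi_1((y-a_1)^+)\big|^2+\big|\chi_2((y-a_2)^+)\big|^2\Big)^{1/2}.
\]
Then $\psi(0)=0$ and $\int\psi'^2\le2$. The integrand in \eqref{flat} is bounded by a constant multiple of $e^{-y}(1+y)^2$. So \eqref{flat} converges to
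\[
\int_0^\infty F(e^{-y})\psi(y)^2\ud y=\int_0^1f(z)g(z)^2\ud z,\qquad g(z):=\psi(\log(1/z)).
\]
Since $\int_0^1zg'(z)^2\ud z=\int_0^\infty\psi'^2$, the subsequence of $(\pi_t)$ converges to an element of $\mathcal Q$.

Conversely, let $g^2\mathrm dz\in\mathcal Q$ and $\psi(y):=g(e^{-y})$. By Lemma \ref{lemgauss}, $Y_k/\sqrt{\log k}$ tends to $(\psi,0,0,0)$ along a subsequence. At the end of phase $k$ we have $v=1$ and $u\to0$. So \eqref{flat} shows that $\pi_{T_{k+1}}\to g^2\mathrm dz$ along this subsequence.

It remains to find the element of $\mathcal Q$ of largest mass. The function $G(x):=g(|x|^2)$ on the unit disc of $\R^2$ vanishes on the circle, and
\[
\int G^2=\pi\int_0^1g^2,\qquad\int|\nabla G|^2=4\pi\int_0^1zg'(z)^2\ud z\le8\pi .
\]
The first Dirichlet eigenvalue of the disc is $j_0^2$. It is simple, with eigenfunction $J_0(j_0|x|)$. So $\int_0^1g^2\le8/j_0^2$, and equality forces $g$ to be a multiple of $J_0(j_0\sqrt z)$.

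Along times realizing the $\liminf$, the mass of $\pi_t$ tends to $8/j_0^2$. Hence $\pi_t/\pi_t([0,1])$ converges to the probability measure with density proportional to $J_0(j_0\sqrt z)^2$. The identity $\int_0^1J_0(j_0\sqrt z)^2\ud z=J_1(j_0)^2$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thgumbel}}
Fix $y,y'\in\R$ and $c>0$, and put $n:=\lfloor\frac43c\log_2t\rfloor$. Define $x$ and $x'$ by
\begin{align*}
8x&=\ell+\tfrac12\log\ell+\log\frac{8\sqrt\pi}3+y,\\
\theta x'&=\ell+3\log\ell+\log\frac{32}{9j_0^4J_1(j_0)^4}+y' .
\end{align*}
Let $A_i:=\{1/I_i>x\}$ and $A_i':=\{I_{i-1}+I_i>x'\}$. By Lemma \ref{lemtail}, as $t\to\infty$,
\[
nP(A_i)\to ce^{-y},\qquad nP(A_i')\to ce^{-y'} .
\]

Any two distinct events of this family intersect with probability $o(1/n)$. This is clear if they are independent. If $A_j'$ involves $I_i$, then
\[
P(A_i\cap A_j')\le P(A_i)P(I_1>x'-1)=o(1/n).
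\]
Finally, for any fixed $a>0$,
\[
P(A_i'\cap A_{i+1}')\le P(I_1>x'-a)+P(A_i')P(I_1>a).
\]
The first term is $o(1/n)$ by Lemma \ref{lemtail}, and we then let $a\to\infty$.

The events $A_i\cup A_i'$ form a $1$-dependent sequence. By the Chen--Stein bound \cite[Theorem 1]{AGG}, the probability that none of them occurs for $2\le i\le n$ differs from $\exp(-(n-1)P(A_2\cup A_2'))$ by at most
\[
KnP(A_2\cup A_2')^2+KnP\big((A_2\cup A_2')\cap(A_3\cup A_3')\big)=o(1).
\]
Hence
\[
P\Big(\max_{i\le n}1/I_i\le x,\ \max_{2\le i\le n}(I_{i-1}+I_i)\le x'\Big)\to\exp\big(-ce^{-y}-ce^{-y'}\big).
\]

Both maxima tend to infinity almost surely. So, by \eqref{extremes}, they differ by $o(1)$ from the maxima of $L^*(s)/s$ and of $s/L^*(s)$ over $1\le s\le T_{n+1}$. By \eqref{kt}, almost surely for large $t$, we have $T_{n+1}<t$ if $c<1$ and $T_{n+1}>t$ if $c>1$. Letting $c\to1$ from both sides proves the theorem. \qed

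\end{document}
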